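# Sorting roots: an elementary proof of the interpolating factorizations of Donaldson–Thomas invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allman proved that every admissible partition of an acyclic quiver into Dynkin subquivers gives a factorization of its combinatorial Donaldson–Thomas invariant into quantum dilogarithms. We prove this by sorting the list of simple roots, where each step is either a commutation or a pentagon identity. The only outside input is the description of ADE root systems by positive definite quadratic forms. Reineke's identity for Dynkin quivers is not assumed; it is obtained as a special case.

## 1. The theorem

Let $Q$ be an acyclic quiver with vertices $1,\dots,n$, numbered so that $i>j$ for every arrow $i\to j$. Write $\mathbb N=\{0,1,2,\dots\}$, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. Put
$$
\chi(a,b)=\sum_i a(i)b(i)-\sum_{\text{arrows } i\to j}a(i)b(j),
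\qquad
\lambda(a,b)=\chi(b,a)-\chi(a,b).
$$

The completed quantum algebra $\widehat{\mathbb A}_Q$ consists of the formal sums $\sum_{a\in\mathbb N^n}c_ay_a$ with $c_a\in\mathbb Q(q^{1/2})$, multiplied by the rule
$$
y_ay_b=-q^{\lambda(a,b)/2}\,y_{a+b}.
$$
The quantum dilogarithm and the combinatorial Donaldson–Thomas invariant of $Q$ are
$$
\mathbb E(z)=\sum_{k\ge0}\frac{(-z)^kq^{k^2/2}}{(1-q)\cdots(1-q^k)},
\qquad
\mathbb E_Q=\mathbb E(y_{e_1})\cdots\mathbb E(y_{e_n}).
$$
These are the conventions of [A], whose proof starts from the same formula for $\mathbb E_Q$.

A *Dynkin subquiver partition* of $Q$ is a family of connected subquivers of type A, D or E whose vertex sets partition $\{1,\dots,n\}$. We call these subquivers *blocks*. The partition is *admissible* if contracting each block to a vertex, and keeping all arrows that belong to no block, gives an acyclic quiver.

Let $\Phi\subset\mathbb N^n$ be the union of the sets of positive roots of the blocks. We call its elements *roots*.

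**Theorem 1** (Allman [A, Theorem 4.2]). *Let the partition be admissible. Let $\phi_1\prec\dots\prec\phi_r$ be any total order on $\Phi$ such that*
$$
a\prec b\ \Longrightarrow\
\begin{cases}
\lambda(a,b)\ge0&\text{if $a,b$ lie in the same block,}\\
\lambda(a,b)\le0&\text{if $a,b$ lie in different blocks.}
\end{cases}
\tag{1}
$$
*Then*
$$
\mathbb E_Q=\mathbb E(y_{\phi_1})\cdots\mathbb E(y_{\phi_r}).
$$

### Previous proofs

The case of a single block of type $A_2$ is the pentagon identity of Schützenberger, Faddeev–Volkov and Faddeev–Kashaev [S, FV, FK]. The case of a single block of any type is Reineke's identity, which has several proofs.

* Reineke [Re, §6.2] uses Gabriel's theorem, an ordering of the indecomposable representations by vanishing of Hom and Ext, and the integration homomorphism on the Hall algebra over a finite field. See also Keller's exposition [Ke].
* Rimányi [Ri] uses the orbits of the representation space, their stabilizers and codimensions, and a spectral sequence in equivariant cohomology.
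* Qiu [Q] shows that the identity is a composite of commutations and pentagon identities, using the exchange graph of hearts in the derived category. Hermes and Igusa [HI] prove a related result for maximal green sequences.
* The identity also follows from the theory of dilogarithm identities attached to cluster mutations [Ke, KN].
* In type A, Rimányi, Weigandt and Yong [RWY] give a bijective proof using Durfee rectangles.

Allman proves Theorem 1 by extending Rimányi's method to strata that are unions of orbits. A shorter route is to apply Reineke's identity to each block and then rearrange commuting factors. That route leaves all the difficulty inside Reineke's identity.

### What is new

We deduce Theorem 1 from the following statement about integer vectors, which we prove directly. A *word* is a finite sequence of roots. A *descent* is a pair $(a,b)$ of consecutive letters with $b\prec a$.

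**Theorem 2.** *Assume the hypotheses of Theorem 1. Start from the word $(e_1,\dots,e_n)$. As long as the word has a descent, choose any descent $(a,b)$ and replace it as follows:*
$$
\begin{aligned}
(a,b)&\longmapsto(b,a)&&\text{if }\lambda(a,b)=0&&\text{(swap)},\\
(a,b)&\longmapsto(b,\,a+b,\,a)&&\text{if }\lambda(a,b)=-1&&\text{(pentagon move)}.
\end{aligned}
$$
*One of these two cases always applies, and in the second case $a+b\in\Phi$. Whatever choices are made, the process stops, and the final word is $(\phi_1,\dots,\phi_r)$.*

The contribution is this sorting statement and its elementary proof. It treats all Dynkin types, all admissible partitions and all orders satisfying (1) in one argument. It uses no quiver representations, Hall algebras, cohomology, cluster theory or partition bijections.

Section 2 proves Theorem 2. Section 3 checks that both moves preserve the product of dilogarithms, which gives Theorem 1.

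**Example.** Take $1\leftarrow2\leftarrow3$ as a single block, and write $12$ for $e_1+e_2$, and so on. For the order $3\prec23\prec2\prec123\prec12\prec1$, one run of the process is
$$
(\underline{1,2},3)\to(2,12,\underline{1,3})\to(2,\underline{12,3},1)\to(\underline{2,3},123,12,1)\to(3,23,2,123,12,1).
$$

**Related ideas.** Reordering a product by repeated pentagon identities is a familiar device. See Nakanishi's rank-two ordering algorithm [N, §5.2], and [KLNPS] for type A. Our point is that two simple invariants, (A) and (B) below, control the whole process. Invariant (A) is a numerical analogue of a Hom-orthogonal sequence [I]. Invariant (B) is a numerical analogue of Kac's canonical decomposition [Ka], and the way we update it resembles edge reduction of unit forms [H]. No result of these papers is used.

## 2. Proof of Theorem 2

By admissibility the contracted quiver has no loops, so every arrow with both ends in a block belongs to that block. Hence, on vectors supported in one block, $\chi(a,a)$ is the usual quadratic form of its Dynkin diagram. We use the textbook description of that form [ASS, Chapter VII]:

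> The quadratic form of an ADE diagram is positive definite. The positive roots are the finitely many nonnegative integer vectors on which it takes the value $1$.

For $a,b\in\Phi$ we therefore have
$$
\chi(a,b)+\chi(b,a)\ge-1\quad\text{if $a,b$ lie in the same block,}\tag{2}
$$
because $2+\chi(a,b)+\chi(b,a)=\chi(a+b,a+b)\ge1$. We also have
$$
\chi(a,b)\le0\quad\text{if $a,b$ lie in different blocks,}\tag{3}
$$
because such $a$ and $b$ have disjoint supports.

Let $w=(w_1,\dots,w_p)$ be a word. An expression $\sum_u m_uw_u$ with $m_u\in\mathbb N$ *uses* the letters $w_u$ with $m_u>0$. Call the expression *orthogonal* if $\chi(w_u,w_v)=0$ whenever $u<v$ and both letters are used. Call the word $w$ *good* if:

**(A)** $\chi(w_u,w_v)\le0$ for all $u<v$, with equality when $w_u$ and $w_v$ lie in different blocks;

**(B)** every root is equal to an orthogonal expression in $w$.

The initial word $(e_1,\dots,e_n)$ is good, since $\chi(e_i,e_j)=0$ for $i<j$.

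### Step 1. A move applies to every descent of a good word

Let $(a,b)$ be a descent. Since $b\prec a$, rule (1) gives the sign of $\lambda(b,a)=\chi(a,b)-\chi(b,a)$.

If $a,b$ lie in different blocks, then (A), (1) and (3) give
$$0=\chi(a,b)\le\chi(b,a)\le0.$$
If they lie in the same block, then (1) and (A) give
$$\chi(b,a)\le\chi(a,b)\le0,$$
and by (2) these two integers have sum at least $-1$. So there are only two possibilities:

1. $\chi(a,b)=\chi(b,a)=0$. Then $\lambda(a,b)=0$, and the swap applies.
2. $\chi(a,b)=0$ and $\chi(b,a)=-1$, with $a,b$ in the same block. Then $\lambda(a,b)=-1$, and the pentagon move applies. Moreover $\chi(a+b,a+b)=1$, so $a+b$ is a root of the same block.

### Step 2. The new word is good

A swap changes the relative order of $a$ and $b$ only. Since $\chi(a,b)=\chi(b,a)=0$, it affects neither (A) nor (B).

Now consider a pentagon move $(a,b)\mapsto(b,c,a)$, where $c=a+b$. Within the new triple,
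$$
\chi(b,c)=0,\qquad\chi(c,a)=0,\qquad\chi(b,a)=-1.\tag{4}
$$
For a letter $x$ to the left of the triple and a letter $z$ to its right,
$$
\chi(x,c)=\chi(x,a)+\chi(x,b),\qquad\chi(c,z)=\chi(a,z)+\chi(b,z).\tag{5}
$$
Since $a,b,c$ lie in one block, (4) and (5) show that (A) still holds.

For (B), take an orthogonal expression in the old word, and let $s,t$ be the coefficients of $a,b$. Put $k=\min(s,t)$ and substitute
$$
sa+tb=(t-k)\,b+k\,c+(s-k)\,a.
$$
The new expression uses at most one of $a$ and $b$, so it is orthogonal within the triple by (4). The only letter that can be newly used is $c$. If $c$ is used, then both $a$ and $b$ were used before, so the sums in (5) vanish for all used letters $x$ and $z$. Hence the new expression is orthogonal, and (B) still holds.

### Step 3. The process stops

The letters of a good word are distinct, by (A) and because $\chi(a,a)=1$ for every root $a$. So a good word has length at most $r$. Each pentagon move increases the length and each swap preserves it, so only finitely many pentagon moves occur. Each swap lowers the number of pairs $u<v$ with $w_v\prec w_u$, so there is no infinite run of swaps.

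The process therefore stops at a good word with no descent:
$$w_1\prec w_2\prec\dots\prec w_p.$$

### Step 4. The final word contains every root

Let $\beta\in\Phi$. By (B), there is an orthogonal expression $\beta=\sum_u m_uw_u$. All the vectors are nonnegative, so every used letter lies in the block of $\beta$. For used letters $w_u,w_v$ with $u<v$, orthogonality and (1) give
$$
\chi(w_u,w_v)=0,\qquad \chi(w_v,w_u)=\lambda(w_u,w_v)\ge0.
$$
Therefore
$$
1=\chi(\beta,\beta)=\sum_u m_u^2+\sum_{u<v}m_um_v\,\chi(w_v,w_u)\ \ge\ \sum_u m_u^2 .
$$
Since $\beta\ne0$, one coefficient $m_u$ equals $1$ and the others vanish. Thus $\beta=w_u$.

The final word is increasing and contains every root, so it is $(\phi_1,\dots,\phi_r)$. ∎

## 3. Proof of Theorem 1

The following lemma is classical [S, FV, FK]. We include the standard difference-equation argument to keep the paper self-contained.

**Lemma 3.** *Let $a,b\in\mathbb N^n$ be nonzero. Then*
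$$
\mathbb E(y_a)\mathbb E(y_b)=
\begin{cases}
\mathbb E(y_b)\,\mathbb E(y_a)&\text{if }\lambda(a,b)=0,\\
\mathbb E(y_b)\,\mathbb E(y_{a+b})\,\mathbb E(y_a)&\text{if }\lambda(a,b)=-1.
\end{cases}
$$

*Proof.* If $\lambda(a,b)=0$, then $y_a$ and $y_b$ commute. Suppose that $\lambda(a,b)=-1$. Put
$$
f(z)=\mathbb E(-q^{-1/2}z)=\sum_{k\ge0}\frac{q^{k(k-1)/2}z^k}{(1-q)\cdots(1-q^k)},
\qquad U=-q^{1/2}y_a,\qquad V=-q^{1/2}y_b.
$$
Then $VU=qUV$ and $UV=-q^{1/2}y_{a+b}$, so the claim is
$$f(U)f(V)=f(V)f(UV)f(U).$$

Comparing coefficients shows that $f(z)=(1+z)f(qz)$. Let $t$ be a central variable, and put $R(t)=f(V)f(tUV)f(tU)$. Using $f(tUV)\,U=Uf(qtUV)$ and $f(V)\,U=Uf(qV)$, we get
$$
\begin{aligned}
R(t)&=f(V)\,f(tUV)\,(1+tU)\,f(qtU)\\
&=f(V)\,(1+tUV+tU)\,f(qtUV)\,f(qtU)\\
&=\bigl(f(V)+tU\,f(qV)(1+V)\bigr)\,f(qtUV)\,f(qtU)\\
&=(1+tU)\,R(qt).
\end{aligned}
$$
For $R(t)=\sum_k R_kt^k$, this equation says that $(1-q^k)R_k=q^{k-1}UR_{k-1}$ for $k\ge1$. So it determines $R(t)$ from $R_0=f(V)$. The series $f(tU)f(V)$ satisfies the same equation and has the same constant term, so it equals $R(t)$.

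Finally set $t=1$. This is allowed because $R_k$ is a scalar multiple of $U^kf(V)$, so only finitely many $k$ contribute to each coefficient in $\widehat{\mathbb A}_Q$. ∎

*Proof of Theorem 1.* By Lemma 3, both moves preserve the product $\mathbb E(y_{w_1})\cdots\mathbb E(y_{w_p})$ attached to a word. For the initial word this product is $\mathbb E_Q$. By Theorem 2, for the final word it is $\mathbb E(y_{\phi_1})\cdots\mathbb E(y_{\phi_r})$. ∎

**Remark.** Every run of the process uses exactly $r-n$ pentagon moves, and so passes through factorizations of $\mathbb E_Q$ of every length from $n$ to $r$. The factorization also holds for any family $(g_a)_{a\in\Phi}$ in any monoid, provided that $g_ag_b=g_bg_a$ when $\lambda(a,b)=0$, and $g_ag_b=g_bg_{a+b}g_a$ when $\lambda(a,b)=-1$ and $a+b\in\Phi$.
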